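\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\ul}{\underline}
\newcommand{\mf}{\mathfrak}
\newcommand{\EP}{\widetilde{\mathbf E}\mathcal P}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
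\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\can}{\mathrm{can}}

\title{The growth of the algebraic $K$-theory of Green functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the exponential growth of the algebraic $K$-groups of the constant Green functors $\ul\Z$ and $\ul{\F_p}$ for every finite group $G$. If $G$ has sectional $p$-rank $s$ and $p^{s-1}\geq 3$, then the dimension of $K_n/p$ is $O(\lambda^n/n)$, and this order is attained along an arithmetic progression. Here $\lambda>1$ is an explicit algebraic integer depending only on $p$ and $s$. For all other groups the growth is subexponential. Thus these $K$-theory spectra usually cannot be assembled from those of group rings. We also show that the natural Greenlees--May map to the $K$-theory of the Burnside Green functor is always bijective on $K_0$ and $K_1$, and is an equivalence only for the trivial group.
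\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the size of the higher algebraic $K$-groups of the constant Green functors $\ul\Z$ and $\ul{\F_p}$, which are the standard coefficients for equivariant cohomology. For a finite group $G$ and a commutative ring $R$, the $\ul R$-modules are the cohomological Mackey functors over $R$. By a theorem of Yoshida \cite{Yo}, they are also the modules over the Hecke algebra
\[
\mathcal H_R(G)=\mathrm{End}_{R[G]}\Big(\bigoplus_{H\leq G}R[G/H]\Big).
\]
So $K(\ul R)$ is equally the $K$-theory of this algebra, of the summands of permutation modules, and of the equivariant Eilenberg--MacLane spectrum $H\ul R$.

Chan and Wisdom \cite{CW} began the computation of these spectra. They showed that $K(\ul{\F_2})\simeq K(\F_2)^{\oplus2}$ for $G=C_2$. For a cyclic $p$-group they showed that $K(\ul\Z)$ agrees $p$-adically with $\G(\Z[G])$ in degrees at least $2$. Both proofs use finite global dimension to replace $K$-theory by $\G$-theory, which is not possible for most groups. Wisdom \cite{Wi} later computed $K(\ul{\F_q})[1/p]$ for cyclic $p$-groups and $q$ a power of $p$, and found $3$-torsion in $K_1(\ul{\F_3})$ for $G=C_3$.

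Our main result measures the $p$-primary part for all finite groups. The \emph{sectional $p$-rank} of $G$ is the largest $s$ such that $C_p^s$ is a quotient of a subgroup of $G$. Put
\[
\lambda_s=\begin{cases}
\sqrt{2^{s-1}-1}& p=2,\ s\geq3,\\[2pt]
\tfrac12\big(1+\sqrt{4p^{s-1}-3}\,\big)& p\text{ odd},\ s\geq2,\\[2pt]
1&\text{otherwise.}
\end{cases}
\]

\begin{letterthm}\label{A}
Let $G$ be a finite group of sectional $p$-rank $s$, let $R$ be $\Z$ or $\F_p$, and put $r_n=\dim_{\F_p}K_n(\ul R)/p$.
\begin{enumerate}
\item If $\lambda_s=1$, then $\limsup r_n^{1/n}\leq1$.
\item If $\lambda_s>1$, there are positive constants $C_1$ and $C_2$ such that
\[
C_1\frac{\lambda_s^n}{n}\ \leq\ r_n\ \leq\ C_2\frac{\lambda_s^n}{n},
\]
where the upper bound holds for all $n\geq1$ and the lower bound holds for all $n$ in an infinite arithmetic progression.
\end{enumerate}
\end{letterthm}

For example, the order of growth is $2^n/n$ for $G=C_3\times C_3$ at the prime $3$, and $3^{n/2}/n$ for $G=C_2^3$ at the prime $2$. In case (2) the $K$-groups determine $s$. For odd $p$, they grow subexponentially if and only if the Sylow $p$-subgroups of $G$ are cyclic.

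A theme of \cite{CW} is the \emph{Greenlees--May splitting}, which would express the $K$-theory of a Green functor as a finite sum of $K$-theories of twisted group rings. For $\ul\Z$ and $\ul{\F_p}$ these are ordinary group rings. Theorem~\ref{A} rules out every description of this kind.

\begin{lettercor}\label{B}
Suppose that $\lambda_s>1$. Then $K(\ul R)$ does not lie in the thick subcategory of spectra generated by the $K$-theory and $\G$-theory of the group rings of finite groups over $\Z$ and over the prime fields $\F_\ell$. The kernels of the maps $K_n(\ul R)/p\to\G_n(\ul R)/p$ have exponential growth rate $\lambda_s$.
\end{lettercor}

Following work of Greenlees \cite{Gr}, Chan and Wisdom ask whether the splitting holds for the Burnside Green functor $\mathcal A_G$ of a cyclic $p$-group. The Weyl group $W_GH=N_G(H)/H$ acts on the free module at level $G/H$, so there is a natural candidate
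\[
a\colon\bigoplus_{(H)}K(\Z[W_GH])\longrightarrow K(\mathcal A_G).
\]

\begin{letterthm}\label{C}
For every finite group $G$, the map $a$ is bijective on $K_0$ and $K_1$ and surjective on $K_2$. If $G\neq e$, then the cofiber of $a$ has nonzero $\pi_3$.
\end{letterthm}

Theorem~\ref{C} concerns the map $a$. It does not exclude an abstract equivalence of spectra.

\begin{remark}
The closest antecedent of Theorem~\ref{A} is due to Bouc \cite{Bo}. He proved that all finitely generated $\ul{\F_p}$-modules have projective resolutions of polynomial growth exactly when $\lambda_s=1$. The numbers $\lambda_s$ appear as growth rates of $\Ext$ algebras for elementary abelian groups in \cite{Bo} and in the work of Bouc and Stancu \cite{BoS}. Large $\Ext$ groups do not by themselves give large Hochschild homology or $K$-groups, and most of our work goes into the lower bound.
\end{remark}

\noindent\textbf{Methods.} We filter perfect modules by isotropy. The layers are twisted group rings over the geometric fixed point \emph{spectra} of $H\ul R$, and the growth comes from the higher homotopy of these spectra. We study it through their Koszul duals. These are Hopf algebras $U$ with a free normal subalgebra whose quotient grows more slowly. For integral coefficients this subalgebra has trivial centralizer. We deduce that $\HH_j(U)$ is asymptotically negligible for $j\geq2$. The obstructions to lifting a trace on $U$ to topological cyclic homology lie in these groups, so almost all traces lift. The double coset formula then detects enough of the lifts after induction to $G$.

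Comparison with a free subalgebra is familiar from work on free loop spaces, notably that of F\'elix, Halperin and Thomas \cite{FHT}. Recent results there concern rational growth \cite{GHLL} and polynomial growth modulo $p$ \cite{DX}. We need a finer estimate, modulo $p$ and in the presence of a group action. Our use of deep subalgebras is modeled on L\"uck approximation \cite{Lu}, together with the principle that high tensor powers of a faithful module are almost free \cite{BeS}.

\medskip
\noindent\textbf{Organization:} Section~\ref{s:review} recalls the isotropy filtration and proves general upper bounds. Section~\ref{s:koszul} describes the Koszul duals, and Section~\ref{s:HH} estimates their Hochschild homology. Traces are lifted in Section~\ref{s:TC}. The results above are proved in Section~\ref{s:K}.

\section{Review of isotropy separation and trace methods}\label{s:review}

Throughout, $k=\F_p$, Hochschild and cyclic homology are taken over $k$, and $\TC$ is $p$-completed. We write $\T$ for the circle group. A spectrum is $m$-connective if its homotopy groups vanish below degree $m$.

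\subsection{The isotropy filtration}

Let $\D(G;R)$ be the idempotent completion of the stable $\infty$-category of bounded complexes of finitely generated permutation $R[G]$-modules, up to chain homotopy. It is $\Perf(\mathcal H_R(G))$. As a symmetric monoidal category, it is also the category of compact $H\ul R$-modules in genuine $G$-spectra \cite{Fu}.

List representatives $H_1,H_2,\dots$ of the conjugacy classes of subgroups of $G$ by increasing order. For a Green functor $M$, let $\mathcal C_i$ be the thick subcategory of $HM$-modules generated by the free modules at the levels $G/H_j$ with $j\leq i$. The following is standard.

\begin{proposition}\label{isotropy}
The idempotent completion of $\mathcal C_i/\mathcal C_{i-1}$ is the category of perfect modules over the twisted group ring $(\Phi^{H_i}HM)[W_GH_i]$.
\end{proposition}

\begin{proof}
Localization away from $\mathcal C_{i-1}$ is smashing with $\widetilde{\mathbf E}\mathcal F$, where $\mathcal F$ consists of the conjugates of $H_1,\dots,H_{i-1}$. This family restricts to the family of proper subgroups of $H_i$. So the quotient is generated by one object, with endomorphism spectrum
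\[
\Phi^{H_i}\big((G/H_i)_+\wedge HM\big)\simeq(\Phi^{H_i}HM)\wedge(W_GH_i)_+ .
\]
Endomorphisms induced from $H_i$, together with automorphisms of $G/H_i$, identify this ring with the twisted group ring.
\end{proof}

Write $\Phi^H(R)$ for $\Phi^HH\ul R$. This connective $\mathbb E_\infty$-$R$-algebra is the endomorphism ring of the unit in the quotient of $\D(H;R)$ by the modules induced from proper subgroups. Its underlying complex is $\widetilde C_*(\EP;R)^H$, where $\mathcal P$ is the family of proper subgroups. In particular $\Phi^H(\Z)\otimes_\Z k\simeq\Phi^H(k)$.

The ring $\pi_0\Phi^H(R)$ is the quotient of $R$ by the indices of the proper subgroups, so $\Phi^H(k)=0$ unless $H$ is a $p$-group. If $H$ is a $p$-group with Frattini quotient $E$, then $\EP$ is inflated from $E$. Inflation therefore gives an equivalence $\Phi^E(R)\simeq\Phi^H(R)$; compare \cite{Kr}.

\subsection{Growth conditions}

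\begin{definition}
A sequence $a_n\geq0$ is \emph{$s$-bounded} if $a_n=O(\lambda_s^n/n)$ when $\lambda_s>1$, or if $\limsup a_n^{1/n}\leq1$ when $\lambda_s=1$. A bounded below spectrum $X$ is \emph{$s$-bounded} if the groups $\pi_n(X/p)$ are finite and their lengths form an $s$-bounded sequence.
\end{definition}

Thus $0$-bounded means subexponential. The $s$-bounded spectra form a thick subcategory. Convolution with a subexponential sequence preserves $s$-bounded sequences. Since the cohomology of a finite group grows polynomially, homotopy orbits for a finite group preserve $s$-bounded spectra. The same holds for $\T$.

\begin{lemma}\label{TCbound}
Let $\Lambda$ be a ring which is free of finite rank over $\Z$ or over $k$. If $\HH(\Lambda/p\Lambda)$ is $s$-bounded, then so is $\TC(\Lambda)$.
\end{lemma}

\begin{proof}
By B\"okstedt's computations, $\THH_*(k)=k[\sigma]$ with $|\sigma|=2$, and $\pi_*(\THH(\Z)/p)$ has dimension at most one in each degree. Filtering by the Postnikov towers of these rings shows that $X=\THH(\Lambda)$ is $s$-bounded. The dual Steenrod algebra grows subexponentially, so the smash products $X'=X\otimes\THH(k)$ and $X\otimes\Z_{hC_p}$ are also $s$-bounded.

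We first treat $X'$, by an idea from \cite{CMM}. By \cite{NS}, $\TC(X')$ is the fiber of $\can-\varphi\colon X'^{h\T}\to X'^{t\T}$. Moreover there is a class $v\in\pi_{-2}\THH(k)^{h\T}$ with $X'^{h\T}/v\simeq X'$ and with $\varphi(v)$ divisible by $p$ \cite[\S IV.4]{NS}. So on mod $p$ homotopy groups $\varphi$ kills the multiples of $v$, and its rank in degree $n$ is at most $\dim\pi_n(X'/p)$. The fiber $\Sigma X'_{h\T}$ of $\can$ is $s$-bounded. Adding a map of rank $r$ changes the dimensions of a kernel and a cokernel by at most $r$. Hence $\TC(X')$ is $s$-bounded.

By \cite[\S2.2]{AMMN} there is a fiber sequence, after $p$-completion,
\[
\Sigma(X\otimes\Z_{hC_p})_{h\T}\longrightarrow\TC(X)\otimes\Z\longrightarrow\TC(X').
\]
So the mod $p$ homology of $\TC(X)$ is $s$-bounded. The $p$-ranks of the stable stems grow subexponentially, by the May spectral sequence \cite[Theorem 1.3]{BuS}. The Atiyah--Hirzebruch spectral sequence finishes the proof.
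\end{proof}

\begin{lemma}\label{Kinv}
Let $\Lambda$ be a finite ring or a $\Z$-order in a semisimple $\mathbb Q$-algebra. Then $\G(\Lambda)$ and the fiber of $K(\Lambda)\to\TC(\Lambda)$ are $0$-bounded.
\end{lemma}

\begin{proof}
We work modulo $p$. The fiber of the trace on nonconnective $K$-theory is nil-invariant and satisfies excision \cite{DGM,LT}. For finite rings, this and d\'evissage reduce both claims to finite fields, where they are classical.

For an order $\Lambda$, choose a maximal order $\mf M$ and an integer $m>0$ with $m\mf M\subset\Lambda\subset\mf M$. By excision and localization, it is enough to show that $K(\mf M)$ and $\TC(\mf M)$ are $0$-bounded. The simple modules over the principal ideal ring $\mf M/p\mf M$ have resolutions of bounded size. Its Hochschild homology groups therefore have bounded dimension, and Lemma~\ref{TCbound} handles $\TC(\mf M)$.

Enlarge $m$ so that $p\mid m$ and $\mf M'=\mf M[1/m]$ is Azumaya over its center. The spectra $K(\mf M)$ and $K(\mf M')$ differ by the $K$-theory of finitely many finite fields, and their homotopy groups are finitely generated \cite{Ku}. Further, $K(\mf M')$ is a retract of the $K$-theory of a Severi--Brauer scheme \cite[\S8]{Qu}. For schemes of finite type over $\Z[1/p]$, the Quillen--Lichtenbaum theorem says that $K/p\to L_{K(1)}K/p$ is bijective on homotopy groups in large degrees \cite{CM}. The target is periodic, so $K(\mf M')/p$ has homotopy groups of bounded order.
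\end{proof}

\section{The Koszul dual of the geometric fixed points}\label{s:koszul}

Let $\Phi$ be a connective $\mathbb E_\infty$-ring with finite homotopy groups and $\pi_0\Phi=k$. Then $A(\Phi)=\pi_*(k\otimes_\Phi k)$ is a connected commutative Hopf algebra which vanishes in degree $1$. Its graded dual is the \emph{Koszul dual}
\[
U(\Phi)=\Ext^*_\Phi(k,k).
\]
This section describes $U(\Phi)$ when $\Phi$ is $\Phi^E(k)$ or $\Phi^E(\Z)$ for an elementary abelian $p$-group $E$.

Graded objects obey the Koszul sign rule. We write $P_X(t)$ for the Poincar\'e series of $X$, and $\preceq$ for coefficientwise inequality. We use the following facts from \cite{MM}. A connected Hopf algebra is free over each Hopf subalgebra. If it is generated by its primitives $L$, then it is the restricted enveloping algebra $u(L)$. The Poincar\'e--Birkhoff--Witt (PBW) filtration of $u(L)$ has associated graded the free graded commutative algebra on $L$ modulo $p$th powers.

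\subsection{Free products}

Put $V=\mathrm{Hom}(E,k)$ and $s=\dim V$. Write $\Phi_V=\Phi^E(k)$ and $U_V=U(\Phi_V)$. A subspace $V'\subset V$ corresponds to a quotient $E/Z$. Inflation and the Brauer quotient $k[X]\mapsto k[X^Z]$ are symmetric monoidal functors on permutation modules \cite{BG}. They induce $\mathbb E_\infty$-maps
\[
\Phi_{V'}\longrightarrow\Phi_V\longrightarrow\Phi_{V'}
\]
whose composite is the identity. So $U_{V'}$ is both a quotient and a Hopf subalgebra of $U_V$. If $V'\cap V''=0$, the composite $\Phi_{V'}\to\Phi_V\to\Phi_{V''}$ factors through $k$, because the corresponding functor is $k[X]\mapsto k[X^E]$. The letters $\alpha$ and $\beta$ will denote lines in $V$.

\begin{proposition}\label{structure}
\begin{enumerate}
\item For $p=2$, $U_\alpha$ is exterior on a class $\gamma_\alpha$ of degree $2$. For $p$ odd, $U_\alpha$ has basis $\gamma_\alpha^i,\ \gamma_\alpha^i\delta_\alpha$ for $i\geq0$, where $|\gamma_\alpha|=2$ and $|\delta_\alpha|=3$. The automorphism $-1$ of $\alpha$ negates $\delta_\alpha$.
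\item For a hyperplane $V'\subset V$, the Hopf kernel of $U_V\to U_{V'}$ is the free product of the $p^{s-1}$ algebras $U_\alpha$ with $\alpha\not\subset V'$.
\item The algebra $U_V$ is generated by the primitive elements $\gamma_\alpha$ and $\delta_\alpha$, and
\[
P_{U_V}=\prod_{i=0}^{s-1}\frac{1+t^2}{1-(2^i-1)t^2}\quad(p=2),\qquad
P_{U_V}=\prod_{i=0}^{s-1}\frac{1-t+t^2}{1-t-(p^i-1)t^2}\quad(p\text{ odd}).
\]
The homotopy groups of $\Phi_V$ grow polynomially.
\end{enumerate}
\end{proposition}

\begin{proof}
The ring $\pi_*\Phi_\alpha$ is the nonnegative part of $\widehat H^{-*}(C_p;k)$. For $p=2$ it is polynomial on a class of degree $1$. For $p$ odd it is exterior on a class of degree $1$ tensor polynomial on a class of degree $2$. So $\Ext_{\pi_*\Phi_\alpha}(k,k)$ is $\Lambda[\gamma]$ or $k[\gamma]\otimes\Lambda[\delta]$. The multiplicative spectral sequence converging to $U_\alpha$ collapses for degree reasons. The class $\delta_\alpha$ is dual to $\pi_2\Phi_\alpha=H_1(C_p;k)$. This proves (1).

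For (2), we begin with the additive computation of Holler and Kriz \cite{HK} in the form we need. Let $V'$ correspond to $E/Z$, and let $S'$ be the inflation of $\EP$ from $E/Z$. Then $\Phi_{V'}=\widetilde C_*(S';k)^E$. Let $Y_\alpha$ be a free contractible $(E/\ker\alpha)$-space. The $H$-fixed points of $S'$ are contractible unless $H=E$ or $H=\ker\alpha$ with $\alpha\not\subset V'$. Checking these fixed points shows that
\[
\bigvee_{\alpha\not\subset V'}S'\wedge Y_{\alpha+}\longrightarrow S'\wedge\mathbf E\mathcal P_+
\]
is an equivalence. We have $E\cong E/Z\times E/\ker\alpha$ for each such $\alpha$. The K\"unneth formula thus gives an equivalence of $\Phi_{V'}$-modules
\[
\mathrm{cofib}(\Phi_{V'}\to\Phi_V)\simeq\bigoplus_{\alpha\not\subset V'}\Phi_{V'}\otimes_k\mathrm{cofib}(k\to\Phi_\alpha).
\]
By induction, $\pi_*\Phi_V$ grows polynomially.

The Brauer quotients map $F=\Phi_V\otimes_{\Phi_{V'}}k$ to the fiber product over $k$ of the rings $\Phi_\alpha$ with $\alpha\not\subset V'$. The inflations $\Phi_\alpha\to F$ show that this map is surjective on homotopy groups. By the last display the dimensions agree, so it is an equivalence. The dual of the bar construction turns a fiber product over $k$ into a free product. Hence $U(F)$ is the free product of the $U_\alpha$.

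Finally, $k\otimes_Fk$ is the base change of $k\otimes_{\Phi_V}k$ along $k\otimes_{\Phi_{V'}}k\to k$. Since $A(\Phi_V)$ is free over its Hopf subalgebra $A(\Phi_{V'})$, we get $A(F)=A(\Phi_V)\otimes_{A(\Phi_{V'})}k$. This is the dual of (2).

Part (3) follows by induction, since a free product $T$ of $q$ copies of $U_\alpha$ satisfies $1/P_T=q/P_{U_\alpha}-(q-1)$.
\end{proof}

We write $U_V=u(L_V)$.

\subsection{A free ideal and its centralizer}

From here to the end of Section~\ref{s:HH}, assume that $\lambda=\lambda_s>1$, or equivalently that $p^{s-1}\geq3$. Then $\rho=1/\lambda$ is the radius of convergence of $P_{U_V}$. We call a power series \emph{small} if its radius of convergence exceeds $\rho$. A graded vector space is small if its Poincar\'e series is. By PBW, $u(\mf g)$ is small whenever $\mf g$ is. Define the ideal
\[
\mf b=\ker\Big(L_V\longrightarrow\prod_{V'\text{ a hyperplane}}L_{V'}\Big).
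\]
It is stable under $\GL(V)$. The quotient $L_V/\mf b$ is small because $\lambda_{s-1}<\lambda_s$. So $\mf b$ is not small, and $\dim\mf b_M\geq2$ for infinitely many $M$.

\begin{lemma}\label{commute}
\begin{enumerate}
\item In a free graded algebra, a nonzero homogeneous element $y$ of positive degree cannot commute with two linearly independent elements of one degree.
\item In a free product of at least three of the algebras $U_\alpha$, a nonzero homogeneous element $y$ of positive degree cannot commute with all the $[\gamma_\beta,\gamma_{\beta'}]$.
\item Let $V'$ be a hyperplane, let $\mf f=\ker(L_V\to L_{V'})$, and let $\mf f^0$ be the kernel of $\mf f\to\prod_{\alpha\not\subset V'}L_\alpha$. Every Hopf subalgebra of $u(\mf f^0)$ is a free algebra. In particular $u(\mf b)$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that the two elements have distinct leading words in the lexicographic order. Both words commute with the leading word of $y$, so both are powers of its primitive root. They have the same degree, so they are equal, a contradiction.

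(2) The free product is the direct sum of the spaces $(U_{\alpha_1})_+\otimes\dots\otimes(U_{\alpha_l})_+$ with $\alpha_i\neq\alpha_{i+1}$. Choose a type $(\alpha_1,\dots,\alpha_l)$ of maximal length occurring in $y$. Choose $\beta\notin\{\alpha_1,\alpha_l\}$ and $\beta'\notin\{\alpha_1,\beta\}$. The type $(\alpha_1,\dots,\alpha_l,\beta,\beta')$ occurs in $y[\gamma_\beta,\gamma_{\beta'}]$ and not in $[\gamma_\beta,\gamma_{\beta'}]y$.

(3) The free product $T=u(\mf f)$ has $q=p^{s-1}$ factors, so there is an exact sequence
\[
0\to T^{q-1}\to\bigoplus_{\alpha\not\subset V'}T\otimes_{U_\alpha}k\to k\to0 .
\]
Since $\mf f^0\cap L_\alpha=0$, PBW shows that this is a free resolution over $u(\mf f^0)$, and hence over each of its Hopf subalgebras. A connected algebra of global dimension at most one is free. Every line lies in a hyperplane, so $\mf b\subset\mf f^0$.
\end{proof}

Now put $\Phi_V^\Z=\Phi^E(\Z)$ and $U_V^\Z=U(\Phi_V^\Z)$. Passing to integral coefficients removes exactly the centralizer of $\mf b$.

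\begin{proposition}\label{integral}
The map $U_V\to U_V^\Z$ is surjective, and $P_{U_V^\Z}=(1-t^2)P_{U_V}$. The ideal $\mf b$ embeds in the Lie algebra of primitives of $U_V^\Z$, and its centralizer there is zero.
\end{proposition}

\begin{proof}
The $\Phi_V$-module $\Phi_V\otimes_{\Phi_V^\Z}k\simeq k\otimes_\Z k$ has two nonzero homotopy groups. Its $k$-invariant is a class $c\in(U_V)_2$, and there is a long exact sequence
\[
\cdots\to(U_V)_{n-2}\xrightarrow{\ c\ }(U_V)_n\to(U_V^\Z)_n\to\cdots .
\]
The class $c$ is primitive and compatible with the projections to nonzero subspaces of $V$. It is nonzero in each $U_\alpha$, because $\pi_1\Phi^{C_p}(\Z)=0$. After rescaling, $c=\sum_\alpha\gamma_\alpha$.

Let $V_2\subset V$ be a plane. We claim that $c$ is not nilpotent in $U_{V_2}$, and that the center of $L_{V_2}$ has dimension at most one in the degrees $2p^i$ and vanishes in all other degrees.

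For $p$ odd, $c$ projects to the non-nilpotent element $\gamma_\alpha$. By Lemma~\ref{commute}(2), the center embeds in each $L_\alpha$, which has basis $\delta_\alpha$ and the $\gamma_\alpha^{p^i}$. On a nonzero central element of degree $3$, the matrix $\mathrm{diag}(1,-1)$ would act both by $1$ and by $-1$, as we see by projecting to the two axes. So there is none.

For $p=2$, PBW shows that $L_{V_2}$ has dimension $3$ in degree $2$, dimension $1$ in degrees $4,8,16,\dots$, and is zero otherwise. Any two of the three $\gamma_\alpha$ generate a free product, in which their bracket is not nilpotent. So the three brackets coincide, and their sum $c^2$ is not nilpotent. A central element of degree $2$ has equal coordinates. This proves the claim.

Thus $k[c]$ is a polynomial Hopf subalgebra of $U_V$, and $c$ is not a zero divisor. The long exact sequence gives the first two assertions. Comparing Poincar\'e series, the Hopf kernel of $U_V\to U_V^\Z$ is $k[c]$. So the span $\mf z$ of the $c^{p^i}$ is an ideal, and $U_V^\Z=u(L_V/\mf z)$. Since $\mf z$ embeds in $L_\alpha$ for $p$ odd and in $L_{V_2}$ for $p=2$, we have $\mf z\cap\mf b=0$. Hence $\mf z$ lies in the centralizer $\mf c$ of $\mf b$ in $L_V$.

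Take $\mf f$ and $\mf f^0$ as in Lemma~\ref{commute}. Parts (1) and (3) give $\mf c\cap\mf f^0=0$, so these two ideals commute. Part (2) then gives $\mf c\cap\mf f=0$, so $\mf c$ commutes with $\mf f$. As $V'$ varies the ideals $\mf f$ generate $L_V$, so $\mf c$ is central. Repeated use of part (2) embeds $\mf c$ in the center of $L_{V_2}$. By the claim, $\mf c=\mf z$. Finally, if $[y,\mf b]\subset\mf z$, then $[y,\mf b]\subset\mf z\cap\mf b=0$, and so $y\in\mf z$.
\end{proof}

\section{The Hochschild homology of the Koszul dual}\label{s:HH}

This section is purely algebraic. Let $U=u(L)$ be $U_V$ or $U_V^\Z$, and write $\HH_j(U)_n$ for the part of $\HH_j(U)$ of internal degree $n$. For $p=2$ all internal degrees are even, and we consider only even $n$. Put
\[
x=\lambda^{3/2},\qquad
\ell_n=\lambda^n/n\quad(p\text{ odd}),\qquad
\ell_n=2\lambda^n/n\quad(p=2).
\]

\subsection{Preliminary estimates}

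By Propositions~\ref{structure} and~\ref{integral}, $1/P_U$ is holomorphic in the unit disc. Its only zeros with $|t|\leq\rho$ are a simple zero at $\rho$ and, if $p=2$, one at $-\rho$. So $\log P_U-\sum\ell_nt^n$ is small. By PBW, $\log P_U-P_L$ converges for $|t|<\sqrt\rho$, so it too is small.

If $\mf g$ is a small restricted Lie algebra in degrees at least $2$, the PBW product formula shows that $\log P_{u(\mf g)}$ is small. The PBW filtration also gives
\begin{equation}\label{torsmall}
\sum_ax^aP_{\Tor_a^{u(\mf g)}(k,k)}\preceq
\prod_{|y|\text{ even}}\frac{1+xt^{|y|}}{1-x^2t^{p|y|}}
\prod_{|y|\text{ odd}}\frac1{1-xt^{|y|}},
\end{equation}
where $y$ runs over a basis of $\mf g$. The right side is small because $x\rho^2<1$.

For an integer $M\geq1$, put
\[
\mf n=\mf b_{\geq M},\qquad N=u(\mf n),\qquad\bar U=u(L/\mf n),\qquad J=N_+/N_+^2 .
\]
Then $N$ is a free algebra, $\bar U$ is small, and $P_U=P_{\bar U}P_N=P_{\bar U}/(1-P_J)$. Hence $P_J$ is small, $P_J(\rho)=1$, and $\log P_N-\log P_U$ is small. For a small series $h$, even if $p=2$, it follows that
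\begin{equation}\label{conv}
[t^n]\,(h\log P_N)=(h(\rho)+o(1))\,\ell_n .
\end{equation}

Recall that $\HH_*(U)=\Tor^U_*(k,U^{\mathrm{ad}})$ for the adjoint action. Filter $U$ by the $N$-spans of the products of at most $l$ elements of $L$. By PBW the associated graded is $N\otimes\gr\bar U$, with the diagonal adjoint action. Now refine the filtration by degree in the second factor. We obtain a $\GL(V)$-stable filtration by $N$-bimodules and adjoint submodules with
\begin{equation}\label{pbw}
\gr U\cong N\otimes D,\qquad P_D=P_{\bar U},
\end{equation}
where $L$ acts trivially on $D$.

For $w\in\GL(V)$, let $U_w$ be the bimodule $U$ with right action twisted by $w$.

\begin{proposition}\label{twisted}
We have $\sum_jx^j\dim\HH_j(U;U_w)_n=O(\ell_n)$.
\end{proposition}

\begin{proof}
Take $M=1$. The Hochschild--Serre spectral sequence for $N\subset U$ and \eqref{pbw} give
\[
\sum_jx^jP_{\HH_j(U;U_w)}\preceq
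\Big(\sum_ax^aP_{\Tor_a^{\bar U}(k,k)}\Big)P_{\bar U}\sum_{b=0,1}x^bP_{\HH_b(N;N_w)}.
\]
The first two factors are small. To bound the third, extend scalars and filter $N$ so that it becomes the tensor algebra $T(J)$, with $w$ acting diagonally on a basis of $J$. The Hochschild homology in word length $m\geq1$ is then the kernel and cokernel of $1-\tau_w$ on $J^{\otimes m}$, where $\tau_w$ rotates words up to scalars. Both dimensions are at most the number of necklaces. Necklaces are counted by $\sum_{d\geq1}\frac{\phi(d)}d\log P_N(t^d)$, whose coefficients are $O(\ell_n)$.
\end{proof}

\subsection{Concentration in degrees zero and one}

For the rest of the section $U=U_V^\Z$, so that $\mf b$ has trivial centralizer in $L$. Let $S$ be a Sylow $p$-subgroup of $\GL(V)$. It acts faithfully on $U_2$, which is the span of the $\gamma_\alpha$ modulo their sum.

Let $\mf k$ be the annihilator in $L$ of the finite dimensional module
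\[
J^0=J/J_{\geq2M}=\mf b_{\geq M}/\mf b_{\geq2M}.
\]
It is a restricted ideal containing $L_{\geq M}$. Put $\Gamma=u(L/\mf k)$ and $Q=u(\mf k/\mf n)$. Then $\Gamma$ is finite dimensional, $Q$ is small, and $P_{\bar U}=P_\Gamma P_Q$.

\begin{lemma}\label{deep}
For every $\eta>0$ we can choose $M$ so that $P_Q(\rho)<1+\eta$, the group $S$ acts faithfully on $J^0$, and $0<P_{J^0}(\rho)<1$.
\end{lemma}

\begin{proof}
Let $M$ tend to infinity through values with $\dim\mf b_M\geq2$. An element of $\mf k\cap\mf b$ of degree less than $M$ commutes with $\mf b_M$. So $\mf k\cap\mf b=\mf n$ by Lemma~\ref{commute}(1). In particular $[\mf k,\mf b]\subset\mf b_{\geq M}$.

Fix $e$. Since $L_e$ is finite dimensional and $\mf b$ has trivial centralizer, there is an $e'$ such that no nonzero element of $L_e$ commutes with $\mf b_{\leq e'}$. Therefore $\mf k_e=0$ once $M>e+e'$. So $\mf k/\mf n$ embeds in the fixed small space $L/\mf b$, in degrees tending to infinity. By PBW, $P_Q(\rho)\to1$.

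If $g\in S$ acts trivially on $J^0$, then $gy-y\in\mf k$ for all $y\in L_2$. For large $M$ this forces $g=1$. Finally, $P_L-\sum\ell_nt^n$ is small, so
\[
0<P_{J^0}(\rho)\leq\sum_{M\leq e<2M}\rho^e\dim L_e=\log2+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{almostfree}
Choose $M$ as in Lemma~\ref{deep}. For $b=0,1$, the module $\HH_b(N)$ has a filtration stable under $\bar U$ and $S$ whose associated graded $Y_b$ is a $(\Gamma\rtimes S)$-module. It is the sum of a small module and a free module with Poincar\'e series $\preceq\log P_N$.
\end{lemma}

\begin{proof}
Filter $N$ by the powers of $N_+$, obtaining $T(J)$. Then filter $J$ by the submodules $J_{\geq e}$ with $e\geq2M$, obtaining $T(J')$ with
\[
J'=J^0\oplus\bigoplus_{e\geq2M}J_e .
\]
Here $L$ acts trivially on each $J_e$. All three algebras are abstractly isomorphic, so the two spectral sequences for Hochschild homology degenerate. Apart from a copy of $k$, we may thus take $Y_0$ and $Y_1$ to be the cokernel and kernel of $1-\tau$ on $\bigoplus_{m\geq1}J'^{\otimes m}$, where $\tau$ is the cyclic permutation.

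The Hopf algebra $\Gamma\rtimes S$ is finite dimensional and local, so it is self-injective with one dimensional socle. The annihilator of $\bigoplus_l(J^0)^{\otimes l}$ is a Hopf ideal. It contains no nonzero primitive element and no difference of distinct group elements, so it is zero. Hence the socle acts nontrivially on some tensor power of $J^0$. This gives a decomposition $J'^{\otimes l}=F\oplus X$ with $F$ free and nonzero. The tensor product of a free module with any module is free. So the nonfree part of $T(J')$ has series
\[
\preceq(1+P_J+\dots+P_J^{l-1})/(1-P_X),
\]
and this is small because $P_X(\rho)<1$.

Regard the displayed summands of $J'$ as letters. Then $T(J')$ is the sum of the tensor products $J'_\omega$ over all words $\omega$. A free rotation orbit of words contributes one copy of $J'_\omega$ to $Y_b$. The sum of these contributions has series $\preceq\sum_mP_J^m/m=\log P_N$. It is isomorphic to a summand of $T(J')$, so its nonfree part is small.

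The remaining words are proper powers, and they contribute at most $\sum_{\omega\neq\emptyset}\sum_{d\geq2}P_{J'_\omega}^d$. The series $P_i$ of the letters satisfy $\sum_iP_i(\rho)=1$, and at least two are nonzero. So $\sum_iP_i(\rho)^2<1$, and this last contribution is small.
\end{proof}

\begin{theorem}\label{concentration}
For $U=U_V^\Z$ we have $\sum_{j\geq2}x^j\dim\HH_j(U)_n=o(\ell_n)$.
\end{theorem}

\begin{proof}
Take $\eta<1/x$ and choose $M$ as in Lemma~\ref{deep}. By \eqref{pbw} and the Hochschild--Serre spectral sequence,
\[
\sum_{j\geq2}x^jP_{\HH_j(U)}\preceq
P_{\bar U}\sum_{b=0,1}\ \sum_{a\geq1}x^{a+b}P_{\Tor_a^{\bar U}(k,Y_b)} .
\]
The small summands of the $Y_b$ contribute a small series, by \eqref{torsmall}. For the free summands we have $\Tor_a^{\bar U}(k,\Gamma)=\Tor_a^Q(k,k)$, whose series is $\preceq(P_Q-1)^a$ by the bar resolution. Since $P_{\bar U}=P_\Gamma P_Q$, they contribute at most
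\[
(1+x)\,P_Q\,\frac{x(P_Q-1)}{1-x(P_Q-1)}\,\log P_N .
\]
By \eqref{conv}, the upper limit of the ratio of our sum to $\ell_n$ is at most $(1+x)(1+\eta)x\eta/(1-x\eta)$. Now let $\eta\to0$.
\end{proof}

\subsection{Invariant traces}

For a finite group $W$, write $\tr_W=\sum_{w\in W}w$. Call $n$ \emph{admissible} if $n/2$ is an integer which is prime to $p$ and divisible by the prime-to-$p$ part of $|\GL(V)|$.

\begin{theorem}\label{invariants}
As $n\to\infty$ through admissible values, the rank of $\tr_{\GL(V)}$ on $\HH_0(U_V^\Z)_n$ is at least $(|\GL(V)|^{-1}-o(1))\,\ell_n$.
\end{theorem}

\begin{proof}
We estimate the Brauer character of $\HH_0(U)_n$, and then show that this module is almost projective.

Let $n$ be admissible. The degree derivation of $U$, halved if $p=2$, is invertible in degree $n$. So the periodicity operator on $\HC_*(U)_n$ vanishes \cite[\S4.1]{Lo}, and $\HC_j(U)_n$ embeds in $\HH_{j+1}(U)_n$. Theorem~\ref{concentration} gives
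\begin{equation}\label{HC}
\sum_{j\geq1}\dim\HC_j(U)_n=o(\ell_n).
\end{equation}

The cyclic group $C_m$ permutes the multidegrees occurring in $(U_+^{\otimes m})_n$ with stabilizers of order prime to $p$. So Connes' complex of cyclic coinvariants computes $\HC_*(U)_n$, and the Brauer characters of its terms can be computed as in characteristic zero. Let $w\in\GL(V)$ have order prime to $p$, and write $\chi_X(w,t)$ for the graded Brauer character of $X$. Averaging over the groups $C_m$ gives an equivariant form of Igusa's formula \cite{Ig}:
\begin{equation}\label{igusa}
\sum_j(-1)^j\chi_{\HC_j(U)_n}(w)=[t^n]\sum_{d\geq1}\frac{\phi(d)}d\log\chi_U(w^d,-t^d).
\end{equation}
We have $\log\chi_U=\log\chi_{\bar U}-\log(1-\chi_J)$. The first term is small by PBW, and the second is dominated coefficientwise by $\log P_N$. So the terms with $d\geq2$ contribute $o(\ell_n)$.

The function $1-\chi_J(w,t)$ has no zeros with $|t|<\rho$. Suppose that it vanishes at $\rho\zeta$ with $|\zeta|=1$. Since $P_J(\rho)=1$, every eigenvalue of $w$ on $J_e$ must lift to $\zeta^{-e}$. If $w$ has order $m$, it follows that $P_J(\rho\zeta^m)=1$. Then $\zeta^m=\pm1$, and so $\zeta^n=1$. Each such zero therefore contributes $\lambda^n/n$ to \eqref{igusa}. Using \eqref{HC} and $\HC_0=\HH_0$, we obtain
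\begin{equation}\label{character}
\chi_{\HH_0(U)_n}(w)=(\nu_w+o(1))\,\ell_n,\qquad\text{with }\nu_w\geq0\text{ and }\nu_1=1.
\end{equation}

Now choose $M$ as in Lemma~\ref{deep}. By \eqref{pbw} and right exactness, $\HH_0(U)$ has an $S$-stable filtration whose associated graded is a quotient of $(k\otimes_\Gamma Y_0)\otimes D$. By Lemma~\ref{almostfree}, the latter is the sum of a small module and a free $k[S]$-module with series $\preceq P_Q\log P_N$. By \eqref{conv} and \eqref{character}, the kernel of the quotient map has dimension at most $(\eta+o(1))\ell_n$ in degree $n$. The rank of an operator is at least its rank on the associated graded. So $\tr_S$ has rank at least $(|S|^{-1}-\eta-o(1))\ell_n$ on $\HH_0(U)_n$.

This rank is the number of free $k[S]$-summands. As $\eta$ was arbitrary, the nonfree part has dimension $o(\ell_n)$. Every $k[\GL(V)]$-module is a summand of the module induced from its restriction to $S$. Hence the nonprojective part of $\HH_0(U)_n$ over $\GL(V)$ also has dimension $o(\ell_n)$.

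On a projective module with Brauer character $\chi$, the rank of $\tr_{\GL(V)}$ is $|\GL(V)|^{-1}\sum_w\chi(w)$, summed over the elements of order prime to $p$. The theorem now follows from \eqref{character}.
\end{proof}

\section{From traces to topological cyclic homology}\label{s:TC}

We now return from the Hopf algebras to the ring spectra.

\subsection{The descent filtration}

For $\Phi$ as at the start of Section~\ref{s:koszul}, put
\[
F^e\Phi=\mathrm{Tot}\big(\tau_{\geq e}\,k^{\otimes_\Phi(\bullet+1)}\big).
\]
Filtrations of this type are used to study $\THH$ in \cite{HW}. The construction is natural and gives a complete filtered $\mathbb E_\infty$-ring. We have $F^0\Phi=\Phi$, since the fiber of $\Phi\to k$ is $1$-connective.

The associated graded is an $\mathbb E_\infty$-algebra over $\gr^0\Phi=k$. As an associative $k$-algebra it is the cobar construction on $A=A(\Phi)$. A cobar word of length $j$ and internal degree $e$ has weight $e$ and homotopical degree $e-j$. Since $A_1=0$, the spectrum $F^e\Phi$ is $\lceil e/2\rceil$-connective. The same then holds for the induced filtrations on $\THH$ and $\HH$, so these are complete.

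The standard bimodule resolution $\gr\Phi\otimes A\otimes\gr\Phi$ of a cobar construction identifies $\HH(\gr\Phi)$ with the graded dual of the Hochschild complex of $U=U(\Phi)$. Writing $(e)$ for the part of weight $e$, we get
\begin{equation}\label{dual}
\pi_{e-j}\HH(\gr\Phi)(e)\cong\HH_j(U)_e^\vee,\qquad
(k\otimes_{\gr\Phi}k)(e)\simeq\Sigma^eA_e .
\end{equation}
On $\pi_e$ in weight $e$, the map $\HH(\gr\Phi)\to k\otimes_{\gr\Phi}k$ is the inclusion of the traces $\HH_0(U)_e^\vee$ into $U_e^\vee=A_e$. The same resolution gives the first isomorphism with coefficients twisted by an automorphism.

\begin{corollary}\label{stratum}
Let $V$ have any dimension $s\geq0$, and let $w\in\GL(V)$. Then $\HH(\Phi_V;(\Phi_V)_w)$ is $s$-bounded.
\end{corollary}

\begin{proof}
If $\lambda_s=1$, filter the coefficients by their Postnikov tower. This bounds the Poincar\'e series by $P_{\pi_*\Phi_V}P_{U_V}$, whose coefficients grow polynomially by Proposition~\ref{structure}. If $\lambda=\lambda_s>1$, then \eqref{dual} and Proposition~\ref{twisted} bound the dimension in degree $n$ by a constant times $\sum_jx^{-j}\lambda^{n+j}/n$. This is $O(\lambda^n/n)$ because $x>\lambda$.
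\end{proof}

\subsection{Lifting traces}

Assume again that $\lambda=\lambda_s>1$. We detect classes using the $\GL(V)$-equivariant composite
\[
\theta\colon\TC_n(\Phi_V^\Z)\to\TC_n(\Phi_V)\to\HH_n(\Phi_V)\to\pi_n(k\otimes_{\Phi_V}k)=A(\Phi_V)_n .
\]

\begin{theorem}\label{lift}
For admissible $n$ there is a $\GL(V)$-submodule $\mathcal T_n\subset A(\Phi_V)_n$, isomorphic to $\HH_0(U_V^\Z)_n^\vee$, such that $\mathcal T_n\cap\mathrm{im}\,\theta$ has codimension $o(\ell_n)$ in $\mathcal T_n$.
\end{theorem}

\begin{proof}
Put $U=U_V^\Z$, $X=\THH(\Phi_V^\Z)$ and $Y=\HH(\gr\Phi_V^\Z)$. There are $\T$-equivariant maps $F^nX\to\gr^nX\to Y(n)$.

By \eqref{dual}, the induced filtration on $k\otimes_{\Phi_V}k$ is its Whitehead tower. So the map $\pi_nF^nX\to A(\Phi_V)_n$ factors through
\[
\pi_nY(n)=\HH_0(U)_n^\vee\subset A(\Phi_V^\Z)_n\longrightarrow A(\Phi_V)_n .
\]
The last arrow is injective by Proposition~\ref{integral}. Let $\mathcal T_n$ be the image of $\pi_nY(n)$.

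Next we show that $\pi_{n-1}F^nX\to\pi_{n-1}Y(n)$ has cokernel of dimension $o(\ell_n)$. Since $\THH_*(k)=k[\sigma]$, the spectrum $\gr^eX$ is filtered with layers $\Sigma^{2i}Y(e)$ for $i\geq0$. So the fiber of $F^nX\to Y(n)$ is filtered with layers $\Sigma^{2i}Y(e)$, where $e\geq n$, $i\geq0$ and $(e,i)\neq(n,0)$. In degree $n-2$, such a layer has homotopy group $\HH_j(U)_e^\vee$ with
\[
j=e-n+2+2i\geq3 .
\]
By Theorem~\ref{concentration}, the total dimension of these groups is at most
\[
o(1)\sum_{e\geq n,\ i\geq0}x^{-(e-n+2+2i)}\frac{\lambda^e}n=o(\ell_n).
\]

Connes' operator $B\colon\pi_{n-1}Y(n)\to\pi_nY(n)$ is surjective. Indeed, Rinehart's formula \cite[\S4.1]{Lo} for the weight derivation, halved if $p=2$, shows that $B$ is exact on $\pi_*Y(n)$, and $\pi_{n+1}Y(n)=0$. It therefore suffices to prove the following: if $y\in\pi_{n-1}F^nX$ has image $\bar y$ in $\pi_{n-1}Y(n)$, then $B\bar y$ lies in the image of $\theta$.

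The cyclotomic Frobenius multiplies the filtration by $p$ \cite[Appendix A]{AMMN}, giving maps $\varphi\colon(F^eX)^{h\T}\to(F^{pe}X)^{t\T}$. The functor $\TC$ lowers connectivity by at most one \cite[\S2.1]{AMMN}. So we may replace each $F^eX$ by its quotient by $F^{4n}X$, and by zero for $e\geq 4n$, without changing $\TC_n$ or $\theta$.

Let $z_0\in\pi_n(F^nX)^{h\T}$ be the image of $y$ under the norm
\[
\Sigma F^nX\to\Sigma(F^nX)_{h\T}\to(F^nX)^{h\T}.
\]
Then $\can(z_0)=0$, and $z_0$ maps to $B\bar y\in\pi_nY(n)$. For $e\geq2n$ the spectrum $F^eX$ is $n$-connective, so $\can\colon(F^eX)^{h\T}\to(F^eX)^{t\T}$ is surjective on $\pi_n$. We can thus choose, successively for $i\geq1$, classes
\[
z_i\in\pi_n(F^{p^in}X)^{h\T}\qquad\text{with}\qquad\can(z_i)=\varphi(z_{i-1}).
\]
The sum $z=\sum_iz_i$ is finite and satisfies $\can(z)=\varphi(z)$, so it lifts to $\TC_n(\Phi_V^\Z)$. The $z_i$ with $i\geq1$ have filtration greater than $n$. Hence $\theta$ sends the lift to $B\bar y\in\mathcal T_n$.
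\end{proof}

\section{$K$-theory computations}\label{s:K}

\subsection{The $K$-theory of $\ul\Z$ and $\ul{\F_p}$}

We first combine the upper bounds.

\begin{proposition}\label{upper}
Let $R$ be $\Z$ or $k$, and let $\mathcal C_i\subset\D(G;R)$ be as in Proposition~\ref{isotropy}. Suppose that each $p$-group among $H_1,\dots,H_i$ can be generated by $s$ elements. Then $\TC(\mathcal C_i)$ is $s$-bounded.
\end{proposition}

\begin{proof}
We have $\mathcal C_i=\Perf(\Lambda)$, where $\Lambda$ is the endomorphism ring of $\bigoplus_{j\leq i}R[G/H_j]$. This ring is free of finite rank over $R$, and its formation commutes with reduction modulo $p$. By Lemma~\ref{TCbound}, it suffices to bound $\HH(\mathcal C_i)$ for $R=k$.

By localization and Proposition~\ref{isotropy}, we need only treat the rings $\Phi^H(k)[W]$ with $H=H_j$ and $W=W_GH$. We may assume that $H$ is a $p$-group, so that $\Phi^H(k)=\Phi_V$ with $\dim V\leq s$. The cyclic bar construction decomposes over the conjugacy classes of $W$:
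\[
\HH(\Phi_V[W])\simeq\bigoplus_{(w)}\HH(\Phi_V;(\Phi_V)_w)_{hC_W(w)} .
\]
This is $s$-bounded by Corollary~\ref{stratum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Part (1) and the upper bound in (2) follow from Proposition~\ref{upper} and Lemma~\ref{Kinv}.

For the lower bound, let $H$ be a $p$-subgroup of maximal order among those whose Frattini quotient has rank $s$. Let $E$ be that quotient, and put $V=\mathrm{Hom}(E,k)$ and $W=W_GH$.

The kernel of $W\to\GL(V)$ has order prime to $p$. Otherwise an element of order $p$ in the kernel would give a $p$-group $H'\supset H$, with $[H':H]=p$, whose quotient by the Frattini subgroup of $H$ is abelian. This quotient contains $E$. So the Frattini quotient of $H'$ would have rank at least $s$, hence exactly $s$, contrary to the choice of $H$.

It follows that $\tr_W$ acts on any $k[\GL(V)]$-module as a unit times the sum over the image of $W$. In particular its rank is at least that of $\tr_{\GL(V)}$.

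Consider the composite of exact functors
\[
\D(E;\Z)\xrightarrow{\mathrm{inf}}\D(H;\Z)\xrightarrow{R\otimes\mathrm{ind}}\D(G;R)\xrightarrow{k\otimes\mathrm{res}}\D(H;k)\longrightarrow\Perf(\Phi_V).
\]
The double coset formula writes it as a direct sum indexed by $H\backslash G/H$. The terms with $g\notin N_G(H)$ are induced from proper subgroups of $H$, so the last functor kills them. The other terms are the $W$-translates of the functor $\D(E;\Z)\to\Perf(\Phi_V^\Z)\to\Perf(\Phi_V)$. By additivity, the map
\begin{equation}\label{detect}
\TC_n(\D(E;\Z))\longrightarrow\TC_n(\Phi_V^\Z)\xrightarrow{\ \theta\ }A(\Phi_V)_n\xrightarrow{\tr_W}A(\Phi_V)_n
\end{equation}
factors through $\TC_n(\D(G;R))$.

The fiber of $\TC(\D(E;\Z))\to\TC(\Phi_V^\Z)$ is $(s-1)$-bounded, by Proposition~\ref{upper} applied to the proper subgroups of $E$. So the cokernel of the first arrow in \eqref{detect} can be generated over $\Z_p$ by $o(\ell_n)$ elements. Let $n$ be admissible. By Theorem~\ref{lift}, the image of the first two arrows contains a subspace of codimension $o(\ell_n)$ in $\mathcal T_n$. The operator $\tr_{\GL(V)}$ has the same rank on a module and on its dual. By Theorem~\ref{invariants}, we conclude that
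\[
\dim_k\TC_n(\D(G;R))/p\ \geq\ \big(|\GL(V)|^{-1}-o(1)\big)\,\ell_n .
\]

The groups $K_n(\ul R)$ are finitely generated \cite{Ku}. By Lemma~\ref{Kinv}, the cokernels of the maps $K_n(\ul R)\otimes\Z_p\to\TC_n(\D(G;R))$ need only subexponentially many generators. So $r_n$ satisfies the same lower bound. The sufficiently large admissible integers contain an infinite arithmetic progression.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
For a finite group $W$, the Hochschild homology of $k[W]$ grows polynomially. By Lemmas~\ref{TCbound} and~\ref{Kinv}, the $K$-theory and $\G$-theory of $\Z[W]$ and $\F_\ell[W]$ are therefore $0$-bounded. (For $\ell\neq p$, the spectrum $\TC(\F_\ell[W])$ vanishes.) The same holds for $\G(\ul R)=\G(\mathcal H_R(G))$, and for every spectrum in the thick subcategory in question. Both claims now follow from Theorem~\ref{A}.
\end{proof}

\subsection{The $K$-theory of the Burnside Green functor}

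The last result needs only the isotropy filtration and a computation in low degrees.

\begin{lemma}\label{burnside}
Let $H$ be a finite group, and let $\Psi_H$ be the geometric $H$-fixed points of the Eilenberg--MacLane spectrum of $\mathcal A_H$. Then $\pi_0\Psi_H=\Z$ and $\pi_1\Psi_H=0$. If $H$ is perfect, then $\Psi_H\simeq\Z$. Otherwise $\pi_2\Psi_H\neq0$.
\end{lemma}

\begin{proof}
As a covariant functor of a finite $H$-set $X$, we have $\mathcal A_H(X)=\bigoplus_{(I)}\Z[X^I/N_H(I)]$, summed over the conjugacy classes of subgroups. Hence
\[
\pi_*\Psi_H=\bigoplus_{(I)}\widetilde H_*\big((\EP)^I/N_H(I);\Z\big).
\]
If $I$ is not normal, then $\EP$ is $N_H(I)$-equivariantly contractible and the summand vanishes. The summand for $I=H$ is $\Z$ in degree $0$.

For a proper normal subgroup $I$, the space in question is the suspension of the orbit space of $\mathbf E\mathcal P$ for the group $H/I$. That orbit space is connected, so the summand vanishes in degrees $0$ and $1$. If $H/I$ has prime order, the summand is $H/I$ in degree $2$. If $H/I$ does not have prime power order, transfer to its Sylow subgroups shows that the summand vanishes. A finite group is perfect exactly when it has no quotient of prime order, and then it has no nontrivial quotient of prime power order.
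\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Use nonconnective $K$-theory. Filter the source of $a$ by partial sums and the target by the spectra $K(\mathcal C_i)$. By Proposition~\ref{isotropy}, the cofiber of $a$ has a finite filtration with layers
\[
X_H=\mathrm{cofib}\big(K(\Z[W_GH])\to K(\Psi_H[W_GH])\big).
\]
The ring map here is a section of truncation to $\pi_0$. So $X_H$ is also the fiber of $K(\Psi_H[W_GH])\to K(\Z[W_GH])$.

For a connective ring spectrum $\Lambda$ with $\pi_1\Lambda=0$, the fiber of $K(\Lambda)\to K(\pi_0\Lambda)$ is $3$-connective. Its third homotopy group is $\pi_2\Lambda$ modulo commutators with $\pi_0\Lambda$ \cite[\S1]{Wa}. By Lemma~\ref{burnside}, every $X_H$ is therefore $3$-connective, and so is the cofiber of $a$. This proves the first assertion.

If $G\neq e$, choose a non-perfect subgroup $H$ of maximal order, the last such in our list. Then $W_GH=e$, since a subgroup of prime order in $W_GH$ would give a larger non-perfect subgroup. So $\pi_3X_H=\pi_2\Psi_H\neq0$. The later layers vanish by Lemma~\ref{burnside}, and the earlier ones are $3$-connective. Hence $\pi_3$ of the cofiber of $a$ surjects onto $\pi_3X_H$.
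\end{proof}

\begin{thebibliography}{AMMN}
\bibitem[AMMN]{AMMN} B. Antieau, A. Mathew, M. Morrow and T. Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. 171 (2022).
\bibitem[BG]{BG} P. Balmer and M. Gallauer, \emph{The geometry of permutation modules}, arXiv:2307.04398.
\bibitem[BeS]{BeS} D. Benson and P. Symonds, \emph{The non-projective part of the tensor powers of a module}, J. Lond. Math. Soc. 101 (2020).
\bibitem[Bo]{Bo} S. Bouc, \emph{Complexity and cohomology of cohomological Mackey functors}, Adv. Math. 221 (2009).
\bibitem[BoS]{BoS} S. Bouc and R. Stancu, \emph{The extension algebra of some cohomological Mackey functors}, arXiv:1010.1346.
\bibitem[BuS]{BuS} R. Burklund and A. Senger, \emph{How big are the stable homotopy groups of spheres?}, arXiv:2203.00670.
\bibitem[CW]{CW} D. Chan and N. Wisdom, \emph{The algebraic $K$-theory of Green functors}, arXiv:2508.14207.
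\bibitem[CM]{CM} D. Clausen and A. Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. 225 (2021).
\bibitem[CMM]{CMM} D. Clausen, A. Mathew and M. Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021).
\bibitem[DX]{DX} H. Duan and D. Xie, \emph{Closed geodesics and the growth of free loop homology}, arXiv:2612.43137.
\bibitem[DGM]{DGM} B. Dundas, T. Goodwillie and R. McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.
\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{On the growth of the homology of a free loop space}, Pure Appl. Math. Q. 9 (2013).
\bibitem[Fu]{Fu} Y. Fuhrmann, \emph{Modular fixed points in equivariant homotopy theory}, arXiv:2506.21413.
\bibitem[Gr]{Gr} J. Greenlees, \emph{Some remarks on projective Mackey functors}, J. Pure Appl. Algebra 81 (1992).
\bibitem[GHLL]{GHLL} Y. Guo, R. Huang, J. Liu and Y. Liu, \emph{Exponential growth in the homology of free loop spaces}, arXiv:2612.37517.
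\bibitem[HW]{HW} J. Hahn and D. Wilson, \emph{Redshift and multiplication for truncated Brown--Peterson spectra}, Ann. of Math. 196 (2022).
\bibitem[HK]{HK} J. Holler and I. Kriz, \emph{On the coefficients of $(\Z/p)^n$-equivariant ordinary cohomology with coefficients in $\Z/p$}, arXiv:2002.05284.
\bibitem[Ig]{Ig} K. Igusa, \emph{Cyclic homology and the determinant of the Cartan matrix}, J. Pure Appl. Algebra 83 (1992).
\bibitem[Kr]{Kr} S. Kriz, \emph{Notes on equivariant homology with constant coefficients}, arXiv:2011.10622.
\bibitem[Ku]{Ku} A. Kuku, \emph{Representation theory and higher algebraic $K$-theory}, Chapman \& Hall/CRC, 2007.
\bibitem[LT]{LT} M. Land and G. Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019).
\bibitem[Lo]{Lo} J.-L. Loday, \emph{Cyclic homology}, second edition, Springer, 1998.
\bibitem[L\"u]{Lu} W. L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994).
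\bibitem[MM]{MM} J. Milnor and J. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).
\bibitem[NS]{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).
\bibitem[Qu]{Qu} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973.
\bibitem[Wa]{Wa} F. Waldhausen, \emph{Algebraic $K$-theory of topological spaces I}, Proc. Sympos. Pure Math. 32, Amer. Math. Soc., 1978.
\bibitem[Wi]{Wi} N. Wisdom, \emph{The $K$-theory of finite Tambara fields: away from $p$}, arXiv:2604.09954.
\bibitem[Yo]{Yo} T. Yoshida, \emph{On $G$-functors (II): Hecke operators and $G$-functors}, J. Math. Soc. Japan 35 (1983).
\end{thebibliography}
\end{document}
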